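# Stochastic Matching Beyond Two Stages and Beyond 7/8

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Niazadeh and Saberi studied integral vertex-weighted matching with demand arriving in two batches. They obtained the optimal ratio $3/4$ against the optimum offline. Against the optimum online they obtained $0.761$ ($0.767$ unweighted), which Pollner, Saberi and Wikum raised to $7/8$. We advance both results.

Against the optimum offline, we beat $1-1/e$ for every number $K$ of batches, and show that the fractional ratio $1-(1-1/K)^K$ is unattainable for every $K\ge3$. For three batches the optimal ratio lies between $0.6987$ and $0.7008$.

Against the optimum online, we beat $7/8$ by a small absolute constant in the original model of independent arrivals. For correlated arrivals we prove that $7/8$ is optimal under the Unique Games Conjecture.

## 1. Introduction

A marketplace that can delay requests briefly can match them in batches. Each batch still competes for supply with the batches that follow. The following problem isolates this tension.

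> *Multi-stage matching.* A set $S$ of supply vertices with weights $w_j>0$ is given. Demand vertices arrive, with their edges, in $K$ batches. Each batch is irrevocably matched to free supply before the next is revealed. The goal is to maximize the expected weight of matched supply.

Feng, Niazadeh and Saberi (2022) solved the case $K=2$ against the optimum offline, and left integral matching with $K>2$ open. The optimal *fractional* ratio is $1-(1-1/K)^K$ (Feng and Niazadeh 2025). To our knowledge, the best integral guarantee for every $K\geq3$ was the $1-1/e$ of fully online matching (Karp et al. 1990, Aggarwal et al. 2011).

Feng et al. (2022) also considered a second batch whose vertices arrive independently with known probabilities, and asked how well the optimum online can be approximated. The best known ratio is $7/8$, due to Pollner et al. (2025). It holds for correlated arrivals too, and equals the integrality gap of the natural linear program. The known hardness results only exclude an approximation scheme.

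### 1.1. Technical Contributions

**A nearly optimal three-stage algorithm.** In Section 3.1 we solve a concave program in each of the first two stages. The second program depends on the first-stage marginals, but not on the sampled matching. We round it with a different guarantee for each vertex.

**Beating $1-1/e$ for all $K$.** In Section 3.2 we run a batch version of RANKING. Its dual solution rewards a supply vertex for having no close substitute. A resampling argument shows that the demand side can pay for this reward.

**Tight hardness against the optimum online.** In Section 4.1 we build a first-stage graph that acts as a dictatorship test. The second stage then tests consistency.

**Beating $7/8$ for independent arrivals.** In Section 4.2 we recombine two samples of the second batch. Either the same demands serve the same supply in both samples, so supply can be reserved for them, or recombination exposes extra edges that improve the rounding.

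**Table 1.** Ratios for integral vertex-weighted matching. The new upper bounds in the last two rows concern polynomial time and assume the Unique Games Conjecture.

| Setting | Previous lower | Previous upper | New lower | New upper |
|---|---|---|---|---|
| Offline, $K=3$ | $1-1/e\approx0.632$ | $19/27\approx0.7037$ | $0.6987$ | $0.7008$ |
| Offline, $K\ge4$ | $1-1/e$ | $1-(1-1/K)^K$ | $1-1/e+\Omega(K^{-2})$ | strictly smaller |
| Online, independent | $7/8$ | no PTAS | $7/8+10^{-7}$ | $0.967$ |
| Online, correlated | $7/8$ | no PTAS | – | $7/8$ |

Only the last row is tight. Further related work is in Appendix A.

## 2. Preliminaries

For a batch and a set $A\subseteq S$, let $r(A)$ be the size of a maximum matching between them. This is a matroid rank function. Its polytope $P(r)$ consists of the supply loads of fractional matchings of the batch.

*Greedy selection* scans the free supply vertices in a given order and keeps each one that increases the rank. If the order is by decreasing weights $c_j\ge0$, the set selected from $A$ has weight $\int_0^\infty r(\{j\in A:c_j>t\})\,dt$, which is the maximum possible. In the last stage, all our algorithms take a maximum-weight matching.

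**Benchmarks.**

1. *Optimum offline.* This is the maximum-weight matching of the whole graph, which is chosen by an oblivious adversary. Let $\Gamma_K$ be the optimal competitive ratio of randomized integral $K$-stage algorithms.
2. *Optimum online.* Here $K=2$ and the second batch $\theta$ is random. With *independent arrivals*, each demand $i$ of a known set $D_2$ belongs to $\theta$ independently with probability $\pi_i>0$. With *correlated arrivals*, $\theta$ is drawn from an explicit list of scenarios. $\mathrm{OPT}_{\rm online}$ is the largest expected total weight over all first-stage matchings.

For $q\in[0,1]^S$, let $T_q$ contain each $j$ independently with probability $q_j$. We use randomized pipage rounding in the following form.

**Lemma 1** (Calinescu et al. 2011, Chekuri et al. 2010). *Given $x\in P(r)$, one can sample in polynomial time a matching of the batch that covers each $j$ with probability $x_j$. Its set $T$ of uncovered supply satisfies $\mathbb E f(T)\ge\mathbb E f(T_{1-x})$ for every submodular $f$.*

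## 3. Competitive Matching with Three or More Stages

We begin with the cost of integrality. The proof is in Appendix B.1.

**Proposition 1.** *Even with equal weights, $\Gamma_3\le0.7008$, and $\Gamma_K<1-(1-1/K)^K$ for every $K\ge3$.*

### 3.1. A 0.6987-Competitive Algorithm for Three Stages

Define $\psi(o,q)=o\big(1-(1-q)^{1/o}\big)$, with $\psi(0,q)=0$, and
$$L=\max_{o,q\in[0,1]}q\big[1-q+o\,(q-\psi(o,q))\big].$$
Clearly $L>1/4$. Appendix B.2 proves $L\le0.3013$; numerically, $L\approx0.3002$. With $\bar q=\max(q,L)$, put
$$f(x)=\Big(1-\frac L{1-x}\Big)^+,\qquad h(q)=\frac L{\bar q}-1+\bar q>0 .$$
Bernoulli's inequality and the definition of $L$ give
$$oq\le\psi(o,q)\le q,\qquad o\,(q-\psi(o,q))\le h(q).\tag{1}$$
For $q<L$, the last inequality holds because $h(q)=L$.

**Algorithm 1.** Let $r_k$ be the rank function of batch $k$.

1. Choose $x\in P(r_1)$ maximizing $\sum_jw_j\int_0^{x_j}f(t)\,dt$. Round it by Lemma 1, and put $q=1-x$.
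2. Let $u_j(t)=\min(q_j,h(q_j)/t)$. Choose $o\in P(r_2)$ maximizing $\sum_jw_j\int_0^{o_j}u_j(t)\,dt$. Select free vertices greedily in the random order given by Lemma 2.
3. Take a maximum-weight matching of the third batch.

**Theorem 1.** *Algorithm 1 is $(1-L)$-competitive. Hence $0.6987\le\Gamma_3\le0.7008$.*

The rounding lemma adapts the Poisson-clock argument of Calinescu et al. (2011) and the duality approach to contention resolution of Chekuri et al. (2014).

**Lemma 2.** *Let $T$ be the free set after stage 1, and let $o\in P(r_2)$. There is a random order, independent of $T$, under which greedy selection from $T$ keeps each $j$ with probability at least $\psi_j=\psi(o_j,q_j)$.*

*Proof.* We first show that $\mathbb E\,r_2(T\cap A)\ge\sum_{j\in A}\psi_j$ for every $A\subseteq S$. By Lemma 1 we may replace $T$ by $T_q$. Discarding vertices and using continuity, assume $o_j>0$ and $q_j<1$ on $A$.

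Let $t_j=-\ln(1-q_j)/o_j$. Give each $j\in A$ a Poisson clock of rate $o_j$ that runs during $[-t_j,0]$. Let $X_s$ be the set of vertices whose clocks have rung by time $s$, so that $X_0$ has the law of $T_q\cap A$. Put $F(s)=\mathbb E\,r_2(X_s)$. The vertices spanned by $X_s$ have total $o$-mass at most $r_2(X_s)$. Therefore
$$F'(s)=\sum_{j:\,t_j\ge-s}o_j\Pr[j\notin\operatorname{span}X_s]\ \ge\sum_{j:\,t_j\ge-s}o_j-F(s).$$
Multiplying by $e^s$ and integrating gives $F(0)\ge\sum_{j\in A}o_j(1-e^{-t_j})=\sum_{j\in A}\psi_j$.

For any $c\ge0$, greedy selection by decreasing $c_j$ now has expected $c$-weight
$$\int_0^\infty\mathbb E\,r_2(T\cap\{j:c_j>t\})\,dt\ \ge\ \sum_jc_j\psi_j.$$
The minimax theorem yields the required distribution over orders. ∎

*Proof of Theorem 1.* Let $O_k$ be the supply matched to batch $k$ by the optimum offline. Write $f_j=f(x_j)$, $u_j=u_j(o_j)$ and $h_j=h(q_j)$. The third batch can cover every vertex of $O_3$ that is still free, so
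$$\mathbb E[\mathrm{ALG}]\ge\sum_jw_j(x_j+\psi_j)+\sum_{j\in O_3}w_j(q_j-\psi_j).$$
First-order optimality in the two programs gives
$$\sum_jw_jf_jx_j\ge\sum_{j\in O_1}w_jf_j,\qquad \sum_jw_ju_jo_j\ge\sum_{j\in O_2}w_ju_j .$$
Put $\beta_j=x_j(1-f_j)$ and $\beta'_j=\psi_j-o_ju_j$. Both are nonnegative, the latter by (1). Then
$$\mathbb E[\mathrm{ALG}]\ge\sum_jw_j(\beta_j+\beta_j')+\sum_{O_1}w_jf_j+\sum_{O_2}w_ju_j+\sum_{O_3}w_j(q_j-\psi_j).$$
By the choice of $h$, we have $\beta_j+q_j-h_j=1-L$. We check the coefficient of $w_j$ in each case.

- If $j\in O_1$, it is at least $\beta_j+f_j=1-q_j+(q_j-L)^+\ge1-L$.
- If $j\in O_2$, it is $\beta_j+\psi_j+(1-o_j)u_j$. By (1), this is at least $\beta_j+q_j$ when $u_j=q_j$, and at least $\beta_j+q_j-h_j$ when $u_j=h_j/o_j$.
- If $j\in O_3$, it is $\beta_j+q_j-o_ju_j\ge\beta_j+q_j-h_j$.

All other coefficients are nonnegative. ∎

### 3.2. Beating $1-1/e$ for Every Number of Stages

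Set $C=41472$, $\delta=1/(8K)$, $\eta=\delta/(96^2C)$ and $\kappa=\eta\delta/24$. Let
$$g(y)=1-e^{y-1}+\kappa(1-y).$$
On $[0,1]$, $g$ decreases from $g(0)<1$ to $0$, and $1/3\le|g'|\le2$.

**Algorithm 2.** Draw independent uniform ranks $y_j\in[0,1]$, and give $j$ the score $v_j=w_jg(y_j)$. In each stage, select free vertices greedily by decreasing score and match them to the batch.

**Theorem 2.** *Algorithm 2 has competitive ratio at least $1-1/e+\kappa/4=1-1/e+\Omega(K^{-2})$.*

The proof refines the randomized primal-dual analysis of Devanur et al. (2013). Fix a batch, a free set $A$ and distinct positive scores. Let $M$ be the chosen matching and $A(t)=\{j\in A:v_j>t\}$. For a demand $i$, define
$$a_i(A,v)=\sup\{t\ge0:\text{every maximum matching into }A(t)\text{ covers }i\},$$
with $\sup\emptyset=0$.

**Lemma 3.**

1. *$a_i$ is nondecreasing in $A$ and $v$. As a function of a single score $v_\ell$, it has the form $\min(\max(v_\ell,c),c')$ with $c\le c'\le\infty$.*
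2. *If $j\in A$ is adjacent to $i$ and $v_j>a_i(A\setminus j,v)$, then $j$ is selected.*
3. *If $M$ misses $i$, then $a_i=0$. If $M$ matches $j$ to $i'$, then $a_{i'}\le v_j$, and $a_{i'}\le a_i$ for every neighbor $i$ of $j$.*
4. *Suppose $M$ matches $j$ to $i'$, and let $\rho$ be the score above which $j$ is selected. Lowering $v_j$ to $v'$ makes $a_{i'}\le\max(v',\rho)$.*

*Proof.* A demand covered by all maximum matchings stays so when supply is added, since opposite sides are complements (Shapley 1962). Thus the condition defining $a_i$ is a monotone Boolean function of the indicators $\mathbf 1\{v_\ell>t\}$. This gives (1).

In (2), some maximum matching into the vertices that precede $j$ misses $i$. Hence $j$ increases the rank.

The restriction $M(t)$ of $M$ to $A(t)$ is a maximum matching. This gives the first two claims of (3). If $t<v_j$ and some maximum matching misses $i$, then an even alternating path leads to $i$ from a demand missed by $M(t)$. Continuing through $j$ reaches $i'$, so some maximum matching misses $i'$. This gives the last claim.

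For (4), take $\max(v',\rho)<t<v_j$. The new level set is $A(t)\setminus j$, whose rank is one less than that of $A(t)$. So $M(t)$ without $(i',j)$ is a maximum matching that misses $i'$. For $t\ge v_j$, $M(t)$ itself misses $i'$. ∎

*Proof of Theorem 2.*

**Step 1: the dual solution.** Put $\tilde y=\min(y+\delta,\max(y,1/2))$. Let $\tilde a_i$ be the smallest value of $a_i$ obtained by replacing a single score $v_\ell$ with $w_\ell g(\tilde y_\ell)$, keeping the free set fixed. Define
$$\alpha_i=(1-\eta)a_i+\eta\tilde a_i .$$
Let $\beta_j=w_j-\alpha_{i'}$ if $j$ is matched to $i'$, and $\beta_j=0$ otherwise. By Lemma 3, these variables are nonnegative and sum to the algorithm's value. It suffices to prove $\mathbb E[\alpha_i+\beta_j]\ge(1-1/e+\kappa/4)w_j$ for each edge $(i,j)$.

**Step 2: one edge.** Let $i$ belong to batch $k$, and scale so that $w_j=1$. Fix all ranks except $y_j$. Let $a$ and $\tilde a$ be the values of $a_i$ and $\tilde a_i$ in the run without $j$, and put $Z=a-\tilde a$.

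A vertex spanned by higher-scoring vertices stays spanned when more vertices are free. By induction on the stages, adding $j$ only enlarges the free sets. Hence $a_i\ge a$ and $\tilde a_i\ge\tilde a$ in the real run.

The two runs agree until $j$ is selected. So there are thresholds $0=s_0\le\dots\le s_K\le1$ such that $j$ is matched in stage $m$ when $s_{m-1}<y_j<s_m$. In that event, with partner $i'$,
$$\beta_j=1-v_j+(1-\eta)(v_j-a_{i'})+\eta(v_j-\tilde a_{i'}).\tag{2}$$
Put $\tau=g(s_{k-1})$, and define $s$ by $g(s)=\min(a,\tau)$. Lemma 3(2) gives $s\le s_k$. We collect three contributions.

- *The basic term.* We have $(1-\eta)a+\eta\tilde a=g(s)+(a-\tau)^+-\eta Z$, and
$$g(s)+\int_0^s(1-g)=1-\tfrac1e+\kappa\big(1-2s+\tfrac{s^2}2\big).$$
The last term is at least $\kappa/2$ for $s\le1/4$, and is always at least $-\kappa/2$.
- *The middle term of (2).* If $a<v_j<\tau$, then $j$ is matched in stage $k$ and $a_i\ge a_{i'}$. This term, together with the excess of $a_i$ over $a$, then adds at least $(1-\eta)(v_j-a)$. Its integral over $y_j$ is at least $((\tau-a)^+)^2/8$.
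- *The last term of (2).* By Lemma 3(4), $\tilde a_{i'}\le g(\min(\tilde y_j,s_m))$. Suppose $s\ge1/4$. The ranks in $[0,1/4]$ that lie at least $\delta$ before the next threshold have measure at least $1/4-K\delta=1/8$. Each contributes at least $\eta\delta/3$, for a total of at least $\kappa$.

Writing $\sigma=(a-\tau)^++((\tau-a)^+)^2/8$, we obtain
$$\mathbb E[\alpha_i+\beta_j]\ge1-\tfrac1e+\tfrac\kappa2+\mathbb E\sigma-\eta\,\mathbb EZ.\tag{3}$$

**Step 3: paying for $Z$.** If $a\ge2$, then $\sigma\ge a/2$ and hence $\eta Z\le\sigma/2$. If $a<2$, then $\sigma\ge(a-\tau)^2/8$. For $Z'=Z\,\mathbf 1\{a<2\}$ we claim that
$$\mathbb E[Z'^3]\le C\delta\,\mathbb E\sigma.\tag{4}$$

Write $Z'=\max_\ell Z_\ell$, where $Z_\ell$ is the drop in $a$ caused by lowering the score of $\ell$, multiplied by $\mathbf 1\{a<2\}$. In the run without $j$, fix all ranks except $y_\ell$. Vertex $\ell$ is free at stage $k$ exactly when $y_\ell$ exceeds some threshold. On that range it does not affect the earlier stages, so $\tau$ and the free set are constant.

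Let $J$ be the part of that range on which $a=v_\ell<2$. By Lemma 3(1), $J$ is an interval and
$$Z_\ell\le2w_\ell\,|J\cap[y_\ell,\tilde y_\ell]|.$$
If this bound is ever positive, then $J$ contains a rank at most $1/2$. In that case $w_\ell\le2/g(1/2)\le6$. Consequently,
$$\int Z_\ell^3\,dy_\ell\le48\,\delta\,w_\ell^2|J|^3.$$
On $J$, the value $a$ changes at rate at least $w_\ell/3$ while $\tau$ is constant. Hence
$$\int_J\sigma\,dy_\ell\ge\frac18\Big(\frac{w_\ell}3\Big)^2\frac{|J|^3}{12}=\frac{w_\ell^2|J|^3}{864}.$$
The events $\{y_\ell\in J\}$ for different $\ell$ are almost surely disjoint, since each forces $a=v_\ell$. Summing over $\ell$ proves (4).

Jensen's inequality and AM–GM now give
$$\eta\,\mathbb EZ'\le\eta(C\delta\,\mathbb E\sigma)^{1/3}\le\tfrac12\mathbb E\sigma+\eta\sqrt{C\eta\delta}=\tfrac12\mathbb E\sigma+\tfrac\kappa4.$$
Thus $\eta\,\mathbb EZ\le\mathbb E\sigma+\kappa/4$, and (3) finishes the proof. ∎

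## 4. Approximating the Optimum Online

### 4.1. The Hardness of Approximation

A *unique game* is a biregular bipartite graph on $(U,V)$ with a bijection $p_{uv}$ of $[R]$ on each edge. A labeling $\ell$ satisfies an edge if $p_{uv}(\ell(v))=\ell(u)$. The Unique Games Conjecture (Khot 2002) states that for every $\gamma>0$ there is an $R$ for which the following cases are NP-hard to distinguish:

- YES: some labeling satisfies at least a $1-\gamma$ fraction of the edges.
- NO: every labeling satisfies at most a $\gamma$ fraction.

A proof has been announced (OpenAI 2026). We keep the statement as a hypothesis.

**Theorem 3.** *Assume the Unique Games Conjecture. Approximating $\mathrm{OPT}_{\rm online}$ is NP-hard within $7/8+\varepsilon$ for correlated arrivals, for every $\varepsilon>0$, and within $0.967$ for independent arrivals. Both claims hold with equal weights and second-stage demands of degree two.*

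A policy's value can be estimated by simulation. So the same limits apply to randomized polynomial-time policies unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

We use standard Fourier analysis on $\{\pm1\}^R$ (O'Donnell 2014). Write $\mathrm{Inf}_i(\varphi)=\sum_{B\ni i}\hat\varphi(B)^2$. If $\varphi$ has degree at most $d$, then $\sum_i\mathrm{Inf}_i(\varphi)\le d\|\varphi\|_2^2$, and Bonami's lemma gives $\mathbb E\varphi^4\le9^d(\mathbb E\varphi^2)^2$.

**The first-stage gadget.** Fix an integer $N$. For each $v\in V$, place $2N^R$ supply vertices at each *site* $(v,y)$, where $y\in\{\pm1\}^R$. Create a demand $(v,x,c)$ for each $x\in\{\pm1\}^R$ and each coloring $c\in[N]^R$. Let $x^{c,t}$ be $x$ with the coordinates of color $t$ flipped. This demand is adjacent to all vertices at the sites $(v,x)$ and $(v,x^{c,t})$, $t\in[N]$. There are half as many demands as supply vertices.

**Lemma 4.** *Fix $v\in V$.*

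1. *For each coordinate $i$ and sign $b$, the demands of $v$ can be matched so as to fill exactly the sites with $y_i=b$.*
2. *Suppose all demands of $v$ are matched, and let $(1+f_v(y))/2$ be the matched fraction of site $(v,y)$. If $\varphi$ has degree at most $d$, norm $\|\varphi\|_2\le1$ and all influences at most $\tau$, then*
$$|\langle f_v,\varphi\rangle|\le2\cdot9^{d/4}(d^2/N+d\tau)^{1/4}.$$

*Proof.* For (1), send the demand to $x$ if $x_i=b$, and to $x^{c,c_i}$ otherwise. Each site with $y_i=b$ receives exactly two demands per coloring.

For (2), choose a uniform demand $(v,x,c)$. The site $y$ to which it is matched has density $1+f_v$. Hence $\langle f_v,\varphi\rangle=\mathbb E[\varphi(y)-\varphi(x)]$. For fixed $c$ and $t$, the polynomial $\varphi(x^{c,t})-\varphi(x)$ has squared norm at most $4\sum_{i:c_i=t}\mathrm{Inf}_i(\varphi)$. Therefore
$$|\langle f_v,\varphi\rangle|^4\le\sum_t\mathbb E\big(\varphi(x^{c,t})-\varphi(x)\big)^4\le16\cdot9^d\,\mathbb E_c\sum_t\Big(\sum_{i:c_i=t}\mathrm{Inf}_i(\varphi)\Big)^2.$$
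Two distinct coordinates share a color with probability $1/N$. So the last expectation is at most $d^2/N+d\tau$. ∎

*Proof of Theorem 3.* Fix a small rational $\xi>0$ and put $\rho=1-\xi$. Choose $d$ with $\rho^d\le\xi$. Then choose $N\ge1/\xi$ and $\tau\in(0,1)$ so that the bound in Lemma 4 is at most $\xi^2$. Finally, take a unique game with $\gamma\le\xi\tau^2/(4d)$.

The first stage consists of two disjoint copies of the gadget, with supply sets $S^+$ and $S^-$. Let $n=|S^+|+|S^-|$. Following the test of Khot et al. (2007), sample a pair $(a,b)\in S^+\times S^-$ as follows.

- Choose a uniform $u\in U$ and independent uniform neighbors $v,v'$ of $u$.
- Choose uniform $\rho$-correlated strings $x,x'\in\{\pm1\}^R$.
- Choose $a$ uniformly at site $(v,x\circ p_{uv})$ of $S^+$, and $b$ uniformly at site $(v',x'\circ p_{uv'})$ of $S^-$.

The matrix $H(a,b)=\frac n2\Pr[(a,b)]$ is doubly stochastic, and its entries are at most $\xi$.

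**Step 1: YES instances.** Take a good labeling $\ell$. By Lemma 4(1), fill the sites with $y_{\ell(v)}=1$ in $S^+$ and those with $y_{\ell(v)}=-1$ in $S^-$. With probability at least $1-3\xi$, exactly one of $a,b$ is free.

**Step 2: NO instances.** Augmenting the first-stage matching gains one vertex and costs at most one later. So we may assume that all first-stage demands are matched. Define $f_v^\pm$ as in Lemma 4. These functions have mean zero. Put $f_u^\pm(x)=\mathbb E_{v\sim u}f_v^\pm(x\circ p_{uv})$, and let $\varphi_u$ be the part of $f_u^+$ of degree at most $d$.

Call $u$ *influential* if some $\mathrm{Inf}_i(\varphi_u)>\tau$, and label it by such an $i$. By convexity, for at least a $\tau/2$ fraction of its neighbors $v$, coordinate $p_{uv}^{-1}(i)$ has influence at least $\tau/2$ in the degree-$\le d$ part of $f_v^+$. Each $v$ has at most $2d/\tau$ coordinates of that influence. Labeling $v$ by a random one shows that the fraction of influential $u$ is at most $4d\gamma/\tau^2\le\xi$.

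For every other $u$, Lemma 4(2) gives
$$\|\varphi_u\|_2^2=\mathbb E_{v\sim u}\big\langle f_v^+(\,\cdot\circ p_{uv}),\varphi_u\big\rangle\le\xi^2.$$
Consequently,
$$\big|\mathbb E f_u^+(x)f_u^-(x')\big|\le\mathbb E_u\|\varphi_u\|_2+\rho^d\le3\xi.$$
The probability that $a,b$ are both free, and the probability that both are matched, are therefore within $\xi$ of $1/4$.

**Step 3: correlated arrivals.** By Birkhoff's theorem, write $H$ as a convex combination of polynomially many permutation matrices. Each gives a scenario with one demand for each of its pairs $(a,b)$, adjacent to $a$ and $b$. The optimum is at least $n-O(\xi n)$ in the YES case. In the NO case it is at most $\frac n2+\frac n2(\frac34+\xi)$. The ratio tends to $7/8$ as $\xi\to0$.

**Step 4: independent arrivals.** Let a demand adjacent to $a$ and $b$ arrive with probability $\lambda H(a,b)$, where $\lambda=2/5$. The expected number of free vertices adjacent to an arrival is $\frac n2(1-e^{-\lambda})\pm O(\xi n)$.

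In the YES case, all but $O(\xi n)$ of them, in expectation, have an arrival whose other neighbor is taken. All of those can be matched.

In the NO case, one such vertex is lost for each arrival that has two free neighbors and shares neither with another arrival. The expected number of these arrivals is at least $\frac n8\lambda e^{-2\lambda}-O(\xi n)$. As $\xi\to0$, the ratio of the two bounds on the optimum tends to
$$1-\frac{\lambda e^{-2\lambda}}{8-4e^{-\lambda}}<0.9663.\qquad∎$$

### 4.2. An Improved Ratio for Independent Arrivals

Let $\nu_\theta(q)$ be the maximum weight of a fractional matching of $\theta$ with supply capacities $q$. Define
$$G(q)=\sum_jw_j(1-q_j)+\mathbb E\,\nu_\theta(q).$$
The maximum of $G$ over $1-q\in P(r_1)$ is at least $\mathrm{OPT}_{\rm online}$. Appendix C shows how to find a feasible $q$ with $\mathbb E\,G(q)\ge(1-10^{-7})\mathrm{OPT}_{\rm online}$ in polynomial time. Put $\mu=1/1200$ and $\lambda=\mu/140$.

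**Algorithm 3.** Choose the first-stage matching as follows.

1. With probability $1-\lambda$, *round* $1-q$ by Lemma 1.
2. With probability $\lambda$, *reserve*. Give each first-stage edge $(i,j)$ weight $w_j$ and each potential second-stage edge weight $\pi_iw_j$. Compute a maximum-weight matching and use its first-stage edges.

The first branch follows Pollner et al. (2025).

**Theorem 4.** *For independent arrivals and arbitrary vertex weights, Algorithm 3 obtains at least $(7/8+10^{-7})\,\mathrm{OPT}_{\rm online}$ in expectation.*

Fix $q$. Let $y^\theta$ attain $\nu_\theta(q)$, and define
$$z_j=\mathbb E\sum_iy^\theta_{ij}\le q_j,\qquad h_j=\mathbb E\sum_i\pi_iy^\theta_{ij},\qquad\sigma_j=\frac{z_j}{\max(q_j,1/2)}.$$
We use two lower bounds on the rank function $r_\theta$ of the second batch. The first is known.

**Lemma 5** (Pollner et al. 2025, special case of Lemma 4.2). *If a batch has a fractional matching with supply loads $y_j\le q_j$, then $\mathbb E\,r(T_q\cap A)\ge\sum_{j\in A}y_j(1+q_j)/2$ for every $A\subseteq S$.*

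The second uses independence.

**Lemma 6.** *For every $A\subseteq S$,*
$$\mathbb E\,r_\theta(T_q\cap A)\ge\sum_{j\in A}\Big[\frac38\sigma_j-\Big(\frac12-q_j\Big)^++\frac{\sigma_j^2-2h_j}{280}\Big].$$

*Proof.* Rank is monotone and $1$-Lipschitz. At a cost of $\sum_{j\in A}(1/2-q_j)^+$, we may therefore replace $T_q$ by a uniformly random subset $T$ of $A$.

The values $y^\theta_{ij}/\max(q_j,1/2)$ put load at most one on each supply vertex and at most two on each demand. By integrality, they are the marginals of a random assignment $I:A\to\theta\cup\{\bot\}$ that gives each demand at most two vertices. Averaging also over $\theta$, we have $\Pr[I_j\ne\bot]=\sigma_j$. Since $\Pr[I_j=i]\le\pi_i$, we also have $\sum_i\Pr[I_j=i]^2\le2h_j$.

**Step 1: finding extra edges.** Take independent copies $(\theta^1,I^1)$ and $(\theta^2,I^2)$. Form $\theta$ by copying each demand's status from $\theta^1$ or $\theta^2$ according to a fair coin. Then $\theta$ has the correct law. Given $\theta$, draw its assignment $I$ afresh, and let
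$$X=\{j\in A:I_j^1\in\theta,\ I_j^1\ne I_j\}.$$
With probability at least $\sigma_j^2-2h_j$, the values $I^1_j$ and $I^2_j$ are two distinct demands. In that case both belong to $\theta$ with probability at least $1/4$, and then at least one differs from $I_j$. By symmetry,
$$\Pr[j\in X]\ge(\sigma_j^2-2h_j)/8.\tag{5}$$

**Step 2: using extra edges.** Condition on everything except $T$. Let each demand take a uniformly random one of its $I$-assigned vertices in $T$, if there is one. A demand with two assigned vertices succeeds with probability $3/4$. A demand with one succeeds with probability $1/2$. This yields $3/8$ per assigned vertex, plus a surplus of $1/8$ for each vertex assigned alone.

Let $X_0$ consist of the vertices of $X$ that are not assigned alone. Each of them is in $T$ and left over with probability at least $1/8$. Offer each leftover $j\in X_0$ to the demand $I_j^1$.

Consider a demand $i$ with $k\in\{1,2\}$ potential offers. None of its assigned vertices is in $T$ with probability at least $1/4$. This event is independent of the offers, because $I_j\ne i$ for each offering vertex $j$. Two offers are either independent or mutually exclusive. So $i$ receives an offer with probability at least $1-(7/8)^k\ge15k/128$.

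The offers thus add at least $15|X_0|/512$ edges in expectation. Together with the surplus, the gain is at least $|X|/35$. Now apply (5). ∎

*Proof of Theorem 4.* Put $V_j=1-q_j+z_j\le1$, so that $G(q)=\sum_jw_jV_j$. Put $\Delta_j=q_j-1/2$, and call $j$ *central* if $|\Delta_j|\le1/12$.

A first-stage fractional matching with loads $1-q$, together with $\mathbb Ey^\theta$, is a fractional matching of the whole graph. Hence reserving earns at least $\sum_jw_j(1-q_j+h_j)$.

By Lemma 1, rounding earns at least
$$\sum_jw_j(1-q_j)+\int_0^\infty\mathbb E\,r_\theta(T_q\cap\{j:w_j>t\})\,dt.$$
We bound the integrand in two ways: by Lemma 5, and by Lemma 6 applied to the central vertices of weight above $t$. Combine these two bounds and the reservation bound with weights $1-\lambda-\mu$, $\mu$ and $\lambda$. Let $F_j$ be the resulting coefficient of $w_j$. We show that $F_j\ge(7/8+3\cdot10^{-7})V_j$, dropping the subscript.

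The coefficient from Lemma 5 is $A_1=1-q+z(1+q)/2$. It satisfies
$$A_1-\tfrac78V=\frac{1-q+z(4q-3)}8\ge\frac{V\Delta^2}2,$$
as is seen by checking $z=0$ and $z=q$. For a noncentral vertex this gives
$$F\ge0.999\,\big(\tfrac78+\tfrac1{288}\big)V>0.877\,V.$$

Now take a central vertex. Since $4q-3<0$ and $z\le q$, we have $A_1-\frac78V\ge\Delta^2/2$. The terms involving $h$ cancel because $\lambda=2\mu/280$. What remains of the other two coefficients is
$$A_2=1-q+\tfrac38\sigma-(-\Delta)^++\frac{\sigma^2}{280},\qquad A_3=1-q.$$
Using $\sigma^2\ge2\sigma-1$ and $\sigma\ge1-2(-\Delta)^+-2(1-V)$, we get
$$A_2-\tfrac78V\ge\tfrac1{280}-|\Delta|,\qquad A_3-\tfrac78V\ge-\tfrac38-|\Delta|.$$
Therefore
$$F-\tfrac78V\ge0.499\,\Delta^2-1.01\,\mu|\Delta|+\frac\mu{1120}\ge3\cdot10^{-7}\ge3\cdot10^{-7}\,V.$$
Summing over $j$ and using the guarantee on $G(q)$ proves the theorem. ∎

## 5. Conclusion

Batching improves on $1-1/e$ for integral matching with any number of stages. From the third stage on, it gains strictly less than it does for fractional matching. Against the optimum online, and under the Unique Games Conjecture, $7/8$ is the exact threshold for correlated arrivals. Independent arrivals are strictly easier.

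**Future directions.** Three gaps remain.

- We do not determine $\Gamma_3$ exactly. We expect the family of instances in Appendix B.1 to be the worst case.
- For large $K$, we only know that $\Gamma_K-(1-1/e)$ lies between $\Omega(K^{-2})$ and $O(K^{-1})$, and the constant in our lower bound is very small.
- For independent arrivals, the gain in Theorem 4 is also very small. The threshold between $7/8+10^{-7}$ and $0.967$ remains open.

## Appendix A. Further Related Work

Lee and Singla (2020) study batches of edges rather than vertices. Lindermayr et al. (2026) study fractional multi-stage matching with predictions. The first-stage concave program in Algorithm 1 follows the approach of Feng et al. (2022), and the second is a truncated form of the program of Eisenberg and Gale (1959).

Feng et al. (2022) ruled out an FPTAS for the optimum online, and Pollner et al. (2025) ruled out a PTAS. Teng and Yang (2026) prove APX-hardness for fully online i.i.d. matching, also using demands of degree two to test a cut.

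## Appendix B. Missing Proofs of Section 3

### B.1. Proof of Proposition 1

We modify the nested instance of Feng and Niazadeh (2025). By Yao's principle, it suffices to consider deterministic algorithms.

Take $n$ suitably divisible and construct $S=S_1\supset\dots\supset S_K$, with $|S_1|=n$ and $|S_{k+1}|=(1-1/K)|S_k|$.

- For $k<K$ with $k\ne2$, batch $k$ has $|S_k|-|S_{k+1}|$ demands adjacent to all of $S_k$. The set $S_{k+1}$ is a uniformly random subset of $S_k$.
- For batch 2, split $S_2$ at random into blocks of size $K$, with one demand adjacent to each block. Form $S_3$ by deleting a uniformly random vertex from each block.
- Batch $K$ has one private demand for each vertex of $S_K$.

A perfect matching exists. Let $u_k$ be the expected free fraction of $S_k$ after stage $k$. The deletion from $S_k$ is hidden until then, and deleted vertices are never requested again. So the expected number of unmatched supply vertices is at least $\sum_{k<K}u_k(|S_k|-|S_{k+1}|)$.

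We have $u_1\ge1-1/K$ and $u_k\ge u_{k-1}-1/K$. With $u_k=1-k/K$, the loss would be
$$n\sum_{k<K}\frac1K\Big(1-\frac1K\Big)^{k-1}\Big(1-\frac kK\Big)=n\Big(1-\frac1K\Big)^K.$$
As $n\to\infty$, however, the number of free vertices in a block before stage 2 dominates $B\sim\mathrm{Bin}(K,1-1/K)$. Hence
$$u_2\ge\frac{\mathbb E(B-1)^+}K-o(1)=1-\frac2K+K^{-K-1}-o(1).$$
This adds a positive constant fraction to the loss, which proves the strict inequality.

For $K=3$, take instead $|S_2|=qn$ with $q=0.65$, keeping $|S_3|=\frac23|S_2|$. Then $u_1\ge q$ and $u_2\ge(3q^2-q^3)/3-o(1)$. The limiting fraction lost is at least
$$q(1-q)+\frac{q^3(3-q)}9>0.2992.\qquad∎$$

### B.2. Proof that $L\le0.3013$

Put $b=1-q$. The function $m(o)=q-\psi(o,q)$ is convex in $o$. Its values at $0,\frac13,\frac12,1$ are $q$, $q^2(1-q/3)$, $q^2/2$ and $0$. We bound $m$ by its chords, and then maximize the resulting quadratic in $o$ to bound $\Lambda=qb+q\,o\,m(o)$.

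**Case $o\le1/3$.** Here $m\le q-o(1-b^3)$, so $\Lambda\le qb+q^2/(4(1+b+b^2))$. This is at most $0.3$, because
$$(1.2-4qb)(1+b+b^2)-q^2=4\big(b^2-\tfrac18\big)^2+1.2b^2-0.8b+0.1375>0.$$

**Case $1/3\le o\le1/2$.** Here $m\le q^2(2-q-(3-2q)o)$, so $\Lambda\le qb+q^3(2-q)^2/(4(3-2q))$. This is at most $0.3013$ provided that
$$P(b)=b^5-b^4+6b^3-2b^2-0.5896\,b+0.2052\ge0.$$
Let $t=b-1/3$. Dividing $P$ by $t^2$ gives the quotient $b^3-b^2/3+17b/3+49/27$, which is at least $1.8$ on $[0,1]$. The remainder is at least $0.0004-0.0094|t|$. Thus $P\ge1.8t^2-0.0094|t|+0.0004>0$.

**Case $o\ge1/2$.** Here $m\le q^2(1-o)$, so
$$\Lambda\le qb+\frac{q^3}4=\frac8{27}-\Big(q-\frac23\Big)^2\Big(\frac23-\frac q4\Big)\le\frac8{27}.\qquad∎$$

## Appendix C. Missing Details of Section 4.2

Let $m=|D_2|$, and let $W_i$ be the largest weight of a neighbor of $i\in D_2$. Keeping that neighbor free shows that $\pi_iW_i\le\mathrm{OPT}_{\rm online}$.

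Sample $\theta$ by choosing a uniform demand, forcing it to arrive, and drawing the others as usual. Then
$$\frac{m\,\nu_\theta(q)}{\sum_{i\in\theta}1/\pi_i}$$
is an unbiased estimator of $\mathbb E\,\nu_\theta(q)$. It is at most $m\sum_{i\in\theta}\pi_iW_i\le m^2\,\mathrm{OPT}_{\rm online}$. Changing each coordinate of $q$ by at most $\xi$ changes it by at most $\xi|S|m^2\,\mathrm{OPT}_{\rm online}$.

Apply Hoeffding's inequality and a union bound over a grid of values of $q$. With $\mathrm{poly}(|S|,m,1/\varepsilon)$ samples, the sample average estimates $G$ uniformly within $\varepsilon\,\mathrm{OPT}_{\rm online}$, with probability at least $1-\varepsilon$. Maximizing the sample average is a linear program. Its solution satisfies $\mathbb E\,G(q)\ge(1-3\varepsilon)\mathrm{OPT}_{\rm online}$. ∎
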